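\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp hypercontractivity for semilinear equations]{Sharp hypercontractivity for semilinear nonautonomous parabolic equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $u_t=\A(t)u+\psi(t,x,u,\nabla u)$ in the $L^p$ spaces of an evolution system of measures. The coefficients of the elliptic operators $\A(t)$ are locally H\"older continuous, and their growth is restricted only by a Lyapunov function. The nonlinearity may grow like $u\log|u|$. Under a logarithmic Sobolev inequality we prove that the $L^{p(t)}$ norm of the solution is dominated by the solution of an ordinary differential equation, with an explicit exponent $p(t)$. For odd $\psi=\psi(t,u)$ this equation is $y'=\psi(t,y)$, and our concavity condition on $\psi$ is necessary and sufficient for the estimate. The bound, the exponent, the existence time and the growth $u\log|u|$ are optimal in the class considered. We deduce a principle of linearized stability in $L^p$, in an optimal range of $p$.
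\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the summability of the solutions to
\begin{equation}\label{CP}
\left\{\begin{array}{ll}
D_tu=\A(t)u+\psi(t,x,u,\nabla u), & t>s,\ x\in\Rd,\\[1mm]
u(s,x)=f(x), & x\in\Rd,
\end{array}\right.
\end{equation}
where $s$ belongs to an open interval $I$, unbounded from above, and
\[
\A(t)=\sum_{i,j=1}^d q_{ij}(t,x)D_{ij}+\sum_{i=1}^d b_i(t,x)D_i
\]
has possibly unbounded coefficients and ellipticity constant $\eta_0>0$.

If the coefficients are locally H\"older continuous and a Lyapunov function exists, the linear equation is governed by a Markov evolution operator $G(t,s)$. Moreover there are probability measures $\mu_t$, $t\in I$, such that
\begin{equation}\label{inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad t>s,\ f\in C_b(\Rd);
\end{equation}
see \cite{KLL}. Such a family is called an evolution system of measures. We write $\|\cdot\|_{p,t}$ for the norm of $L^p(\mu_t)$. The hypercontractivity theory of Nelson and Gross \cite{Ne,Gr} was carried over to $G(t,s)$ in \cite{ALL}.

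Angiuli and Lunardi \cite{AL} studied \eqref{CP} with $\psi=\psi(t,u)$. Their main $L^p$ result \cite[Thm.~5.11]{AL} is the estimate
\begin{equation}\label{ALest}
\|u(t)\|_{p(t),t}\le e^{\psi_0(t-s)}\|f\|_{p_0,s},\qquad p(t)=1+(p_0-1)e^{\eta_0(t-s)/K},
\end{equation}
where $\xi\psi(t,\xi)\le\psi_0\xi^2$ and $K$ is a logarithmic Sobolev constant of the measures $\mu_t$. They also require that $\psi$ be globally Lipschitz continuous in $\xi$, that the coefficients be differentiable in $x$ and yield global gradient estimates, and that they obey three growth conditions. Addona, Angiuli and Lorenzi \cite{AAL} extended the theory to nonlinearities such that
\begin{equation}\label{AALcond}
\xi\psi(t,x,\xi,\zeta)\le\xi_0|\xi|+\xi_1\xi^2+\xi_2|\xi||\zeta|,
\end{equation}
under restrictions of the same three kinds. As they point out, Lipschitz continuity is a natural requirement, because Sobolev embeddings fail for the measures $\mu_t$.

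We remove these restrictions, and we replace \eqref{ALest} by an estimate that takes the shape of the nonlinearity into account. To describe it in the simplest case, let $\psi=\psi(t,\xi)$ be odd in $\xi$. Assume the logarithmic Sobolev inequality \eqref{LSI} below with constant $\rho$ (in the setting of \cite{AL}, $\rho=\eta_0/K$), and assume that for some $\kappa\in\R$
\begin{equation}\label{conc}
\xi\mapsto\psi(t,\xi)-\kappa\,\xi\log\xi\quad\text{is concave in }(0,+\infty).
\end{equation}
For smooth $\psi$ this reads $\xi\,\partial_\xi^2\psi\le\kappa$. Then, as long as $p(t)>1$,
\begin{equation}\label{intro}
\|u(t)\|_{p(t),t}\le y(t),\qquad\text{where}\quad
\left\{\begin{array}{ll}
y'=\psi(t,y), & y(s)=\|f\|_{p_0,s},\\[1mm]
p'=\rho(p-1)-\kappa p, & p(s)=p_0.
\end{array}\right.
\end{equation}
The full statement is Theorem \ref{main}. It allows $\psi$ to depend on $x$ and $\nabla u$, it needs only an upper bound for $\xi\psi$, and it includes existence, uniqueness and interior regularity. It contains \eqref{ALest} and covers \eqref{AALcond}. It also applies to $\xi\log|\xi|$, to $-|\xi|^{m-1}\xi$ for any $m>1$, and to bistable cubic polynomials, which are excluded from the $L^p$ theory of \cite{AL,AAL}. We do not address the summability improving estimates for $\nabla u$ proved in \cite{AAL}.

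Estimate \eqref{intro} is sharp in several respects. Constant data give equality. For every operator in our class, \eqref{intro} implies \eqref{conc}, and if $\psi=\kappa\xi\log|\xi|$ it implies the logarithmic Sobolev inequality (Theorem \ref{converse}). For the latter nonlinearity and the Ornstein--Uhlenbeck operator, neither $p(t)$ nor the existence time can be increased (Proposition \ref{OU1}). For the same operator, a nonnegative convex source admits local solutions for all $L^p$ data if and only if it is $O(\xi\log\xi)$ (Proposition \ref{OU2}). This is a Gaussian counterpart of the characterization in \cite{LRSV} for the Lebesgue measure.

In Section \ref{s:stab} we deduce a principle of linearized stability in $L^p(\mu_t)$. In \cite{AL} such a principle is proved in $C_b(\Rd)$, while stability in $L^p$ is obtained from a sign condition imposed for all $\xi$. We need the sign condition only near $\xi=0$. If $\psi$ grows at most like $\kappa\xi\log|\xi|$ with $0<\kappa<\rho$, the principle holds for $p\ge\rho/(\rho-\kappa)$, and it can fail for every smaller $p$.

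Logarithmic Sobolev inequalities have been applied to semilinear problems before. Foug\`eres and Zegarli\'nski \cite{FZ}, and then Foug\`eres, Roberto and Zegarli\'nski \cite{FRZ}, proved existence and smoothing for autonomous equations with normalized, nonlocal terms such as $\lambda u\log(u^2/\int u^2d\mu)$. See also \cite{FGZ} for reaction--diffusion systems with exponentially integrable data, and \cite{DKZ} for a stochastic heat equation. Logarithmic growth is also known to be admissible in backward stochastic equations, with a loss of summability \cite{BEH,FHT}. Those results correspond to the case $\rho=0$ of ours, and we borrow from them the use of a decreasing exponent.

The differentiation of the $L^{p(t)}$ norm is due to Gross \cite{Gr}. The obstacle in our setting is the differentiation of $\mu_t$, which is justified in \cite{AL} through radial cutoff functions; the growth conditions and the gradient bounds serve there to control the errors. We truncate instead with a convex function of $z-\eps\varphi$, where $z$ is the integrand and $\varphi$ is the Lyapunov function, so that the error has a sign. Related truncations of Lyapunov functions are familiar for Fokker--Planck equations \cite{BKRS}. Our uniqueness proof follows the idea of Yudovich \cite{Yu}.

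\subsection*{Notations}
We set $S_{a,b}=(a,b)\times\Rd$ and $\LL=D_t-\A(t)$. The symbol $\nabla$ is the spatial gradient, $Q=[q_{ij}]$, and $|\zeta|_Q=\langle Q(t,x)\zeta,\zeta\rangle^{1/2}$. We abbreviate $u(t)=u(t,\cdot)$ and
\[
\psi_u=\psi(t,x,u,\nabla u),\qquad\psi^0_u=\psi(t,x,u,0),\qquad\langle\xi\rangle=(e^2+\xi^2)^{1/2}.
\]
Integrals with no domain indicated are over $\Rd$. For bounded $h\ge0$, with $0\log0=0$,
\[
\Ent_t(h)=\int h\log h\,d\mu_t-\Big(\int h\,d\mu_t\Big)\log\int h\,d\mu_t.
\]
$B_R$ is the ball $\{|x|<R\}$, and $W^{1,2}_m$ is the Sobolev space of functions with one time derivative and two space derivatives in $L^m(dt\,dx)$.

\section{Assumptions and preliminary results}

The following hypothesis is in force throughout the paper. It is the basic assumption of \cite{AL}, and we shall impose nothing else on the coefficients.

\begin{hyp}\label{base}
\begin{enumerate}[\rm(i)]
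\item There is $\alpha\in(0,1)$ such that all $q_{ij}$ and $b_i$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$;
\item $Q$ is symmetric and $|\zeta|_Q^2\ge\eta_0|\zeta|^2$, with a constant $\eta_0>0$;
\item some nonnegative $\varphi\in C^2(\Rd)$ tends to $+\infty$ at infinity and satisfies $\A(t)\varphi\le a_0-c_0\varphi$ for all $t\in I$, with constants $a_0,c_0>0$.
\end{enumerate}
\end{hyp}

For $[a,b]\subset I$ we put
\[
\V(f,h)(t)=G(t,a)f+\int_a^tG(t,\sigma)h(\sigma)\,d\sigma,\qquad a\le t\le b.
\]
We take three facts from the linear theory.

\begin{enumerate}[(G1)]
\item $G(t,s)1=1$, and $G(t,s)$ has a kernel $\mathfrak g(t,s,x,y)$, the increasing limit of the Dirichlet Green functions of the balls $B_n$. These are positive and jointly continuous for $t>s$ and $x,y\in B_n$ (\cite[Sect.~2]{KLL}, \cite[Ch.~3, Sect.~7]{Fr}).
\item $G(t,s)\phi-\phi=\int_s^tG(t,\sigma)\A(\sigma)\phi\,d\sigma$ for $\phi\in C^2_c(\Rd)$ (\cite[Lemma~3.2]{KLL}).
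\item If $f\in C_c^\infty(\Rd)$ and $h\in C_c^\infty(S_{a,b})$, then $v=\V(f,h)$ is bounded, belongs to $C^{1,2}([a,b]\times\Rd)$, and solves $\LL v=h$, $v(a)=f$ (\cite[Sect.~2]{KLL}, \cite[Prop.~2.10]{AL}).
\end{enumerate}

We fix any family of probability measures satisfying \eqref{inv}, for instance the tight one of \cite[Thm.~5.4]{KLL}, and we set $\nu(dt,dx)=\mu_t(dx)\,dt$. By (G1) and \eqref{inv}, $\V(f,h)$ is defined for integrable $f$ and $h$, and
\begin{equation}\label{L1}
\|\V(f,h)(t)\|_{1,t}\le\|f\|_{1,a}+\|h\|_{L^1(S_{a,b},\nu)},\qquad a\le t\le b.
\end{equation}

For $s<t$ the measure $\mu_s$ has the density $\int\mathfrak g(t,s,x,y)\mu_t(dx)$. This is positive and, by Fatou's lemma, lower semicontinuous in $(s,y)$. Hence $\mu_s$ and $\nu$ are equivalent to the Lebesgue measures, and the density of $\nu$ is locally bounded away from zero.

Integrating (G2) with respect to $\mu_t$ we obtain
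\begin{equation}\label{id}
\int z(b)\,d\mu_b-\int z(a)\,d\mu_a=\int_{S_{a,b}}\LL z\,d\nu
\end{equation}
for $z\in C_c^2(\Rd)$ independent of $t$. In particular $t\mapsto\mu_t$ is weakly continuous, hence tight on compact intervals, so that $t\mapsto\int z(t)\,d\mu_t$ is continuous for every bounded continuous $z$. Formula \eqref{id} extends to sums of products of a function of $t$ and a function of $x$, and then to all smooth $z$ with compact support in $[a,b]\times\Rd$.

A nonnegative locally finite measure such that $\int\LL z\,d\nu=0$ for all test functions $z$ has a density in $L^{(d+1)/d}_{\rm loc}$, if the coefficients are locally bounded and uniformly elliptic (\cite{BKR}, \cite[Sect.~6.3]{BKRS}). Therefore, by mollification, \eqref{id} holds for every continuous $z\in W^{1,2}_{d+1}(S_{a,b})$ with compact support in $[a,b]\times\Rd$.

We now remove the condition on the support. Let $\W(a,b)$ be the space of the functions $z\in C_b([a,b]\times\Rd)$ that belong to $W^{1,2}_m((a,b)\times B_R)$ for all finite $m$ and $R$. Their gradients are continuous in $[a,b]\times\Rd$, but may be unbounded. If $z\in\W(a,b)$ and $\Theta\in C^{1,2}([a,b]\times\R)$, then $\Theta(t,z)\in\W(a,b)$ and
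\begin{equation}\label{chain}
\LL\,\Theta(t,z)=\Theta_t(t,z)+\Theta_\xi(t,z)\LL z-\Theta_{\xi\xi}(t,z)|\nabla z|_Q^2.
\end{equation}
We fix a convex $\beta\in C^2(\R)$ such that $\beta(\xi)=0$ for $\xi\le-1$ and $\beta(\xi)=\xi$ for $\xi\ge1$. Then $0\le\beta'\le1$.

\begin{lemm}\label{key}
Let $z\in\W(a,b)$ and $(\LL z)^+\in L^1(S_{a,b},\nu)$. Then $\LL z\in L^1(S_{a,b},\nu)$, formula \eqref{id} holds, and $z(t)=\V(z(a),\LL z)(t)$ in $L^1(\mu_t)$ for all $t\in[a,b]$.
\end{lemm}

\begin{proof}
Adding a constant we may assume $z\ge2$. For $\eps>0$ the function $z_\eps=\beta(z-\eps\varphi)$ has compact support, and by \eqref{chain}
\begin{equation}\label{trunc}
\LL z_\eps\le\beta'(z-\eps\varphi)(\LL z+\eps\A(t)\varphi)\le\beta'(z-\eps\varphi)\LL z+\eps a_0.
\end{equation}
Formula \eqref{id} for $z_\eps$ gives
\begin{multline*}
\int z_\eps(b)\,d\mu_b-\int z_\eps(a)\,d\mu_a+\int_{S_{a,b}}\beta'(z-\eps\varphi)(\LL z)^-d\nu\\
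\le\int_{S_{a,b}}(\LL z)^+d\nu+\eps a_0(b-a).
\end{multline*}
As $\eps\downarrow0$ we have $z_\eps\uparrow z$ and $\beta'(z-\eps\varphi)\uparrow1$. By monotone convergence $(\LL z)^-$ is integrable and \eqref{id} holds with the sign $\le$. We may now apply this to $-z$, and we get equality.

Choose $f_k\in C_c^\infty(\Rd)$ and $h_k\in C_c^\infty(S_{a,b})$ converging to $z(a)$ in $L^1(\mu_a)$ and to $\LL z$ in $L^1(S_{a,b},\nu)$, respectively. Set $w_k=z-\V(f_k,h_k)$. By (G3) and \eqref{chain}, $\LL(w_k^2+\eps)^{1/2}\le|\LL z-h_k|$. Using \eqref{id} in $[a,t]$ and letting $\eps\to0$, we find
\[
\|w_k(t)\|_{1,t}\le\|z(a)-f_k\|_{1,a}+\|\LL z-h_k\|_{L^1(S_{a,b},\nu)}\longrightarrow0.
\]
Together with \eqref{L1}, this proves the last assertion.
\end{proof}

The next inequality, of Kato type, will be used for unbounded solutions.

\begin{lemm}\label{kato}
Let $1<r<2$, $f\in L^1(\mu_a)$ with $f\le0$, $h\in L^1(S_{a,b},\nu)$ and $w=\V(f,h)$. If $w$ has a weak gradient in $L^1_{\rm loc}(S_{a,b})$, then for all $t\in[a,b]$
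\[
\int(w^+(t))^rd\mu_t+r(r-1)\int_{S_{a,t}\cap\{w>0\}}\!w^{r-2}|\nabla w|_Q^2\,d\nu\le r\int_{S_{a,t}}(w^+)^{r-1}h^+d\nu.
\]
\end{lemm}

\begin{proof}
Let $\Theta\in C^2(\R)$ vanish in $(-\infty,0]$, with $\Theta''\ge0$ compactly supported, and let $\Lambda(\xi)=\int_0^\xi\sqrt{\Theta''}$. Approximate $f$ and $h$ in $L^1$ by test functions $f_k$ and $h_k$. By \eqref{L1}, $v_k=\V(f_k,h_k)$ converges to $w$ in $L^1(\mu_t)$, uniformly in $t$, and we may assume that it converges a.e. Lemma \ref{key}, applied to $\Theta(v_k)$, gives
\[
\int\Theta(v_k(t))\,d\mu_t+\int_{S_{a,t}}|\nabla\Lambda(v_k)|_Q^2\,d\nu=\int\Theta(f_k)\,d\mu_a+\int_{S_{a,t}}\Theta'(v_k)h_k\,d\nu.
\]
Since $\Theta'$ is bounded, the first term converges to $\int\Theta(w(t))\,d\mu_t$ and the right hand side converges to $\int_{S_{a,t}}\Theta'(w)h\,d\nu$. So the fields $\nabla\Lambda(v_k)$ are bounded in the Hilbert space with norm $(\int_{S_{a,t}}|\cdot|_Q^2d\nu)^{1/2}$. By the lower bound for the density of $\nu$, this space is continuously embedded in $L^2_{\rm loc}$. Hence every weak limit point equals $\nabla\Lambda(w)=\Lambda'(w)\nabla w$, and by lower semicontinuity
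\[
\int\Theta(w(t))\,d\mu_t+\int_{S_{a,t}}\Theta''(w)|\nabla w|_Q^2\,d\nu\le\int_{S_{a,t}}\Theta'(w)h^+d\nu.
\]
Now let $\Theta''(\xi)$ increase to $r(r-1)\xi^{r-2}$ in $(0,+\infty)$, and use monotone convergence.
\end{proof}

\section{Semilinear problems}

Lipschitz continuity in $\xi$ is replaced by a one-sided logarithmic condition.

\begin{hyp}\label{hpsi}
The function $\psi:I\times\Rd\times\R\times\Rd\to\R$ is Borel measurable, and continuous in its last two variables. For each compact interval $J\subset I$ there is $L>0$ such that, for $t\in J$ and $x,\zeta,\zeta'\in\Rd$,
\begin{enumerate}[\rm(i)]
\item $\psi(\cdot,\cdot,\cdot,0)$ is bounded in $J\times\Rd\times[-k,k]$ for every $k>0$;
\item $|\psi(t,x,\xi,\zeta)-\psi(t,x,\xi,\zeta')|\le L|\zeta-\zeta'|_Q$ for every $\xi\in\R$;
\item for $\xi>\xi'$,
\[
\psi(t,x,\xi,\zeta)-\psi(t,x,\xi',\zeta)\le L(\xi-\xi')\log\Big(e+|\xi|+|\xi'|+\frac1{\xi-\xi'}\Big).
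\]
\end{enumerate}
\end{hyp}

This class is closed under sums. It contains the Lipschitz functions of $\xi$, the continuous nonincreasing functions of $\xi$, and $\pm\xi\log|\xi|$. Using (i) for $|\xi|\le1$, and comparing $\xi$ with $0$ in (iii) for $|\xi|>1$, we get a constant $C_0=C_0(J)>0$ such that
\begin{equation}\label{growth}
(\sgn\xi)\,\psi(t,x,\xi,0)\le C_0\langle\xi\rangle\log\langle\xi\rangle,\qquad t\in J,\ x\in\Rd,\ \xi\in\R.
\end{equation}

\begin{defi}
Let $f\in L^1(\mu_s)$. A function $u$ with a weak spatial gradient is a \emph{mild solution} of \eqref{CP} in $[s,\tau]$ if $|u|+|\nabla u|_Q\in L^q(S_{s,\tau},\nu)$ for some $q>1$, $\psi_u\in L^1(S_{s,\tau},\nu)$, and for every $t\in[s,\tau]$
\begin{equation}\label{mild}
u(t)=G(t,s)f+\int_s^tG(t,\sigma)\psi_u(\sigma)\,d\sigma\quad\text{in }L^1(\mu_t).
\end{equation}
It is a mild solution in $[s,T)$ if this holds for all $\tau\in(s,T)$.
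\end{defi}

In the setting of \cite[Thm.~3.3]{AL} such a solution is the one constructed there, by the uniqueness part of that theorem.

\subsection{Comparison and uniqueness}

\begin{prop}\label{comp}
Let $\psi$ satisfy Hypothesis \ref{hpsi}, and let $u$ be a mild solution of \eqref{CP} in $[s,\tau]$. Let $v$ be a mild solution in $[s,\tau]$ with nonlinearity $\tilde\psi$ and datum $\tilde f$. If $\tilde f\le f$ and $\tilde\psi_v\le\psi_v$ a.e., then $v(t)\le u(t)$ a.e. for every $t\in[s,\tau]$. In particular, \eqref{CP} has at most one mild solution.
\end{prop}

\begin{proof}
Choose $q\in(1,2)$ admissible for both solutions, and set
\begin{gather*}
\lambda=(q-1)/2,\qquad r=1+\lambda,\\
w=v-u,\qquad h=\tilde\psi_v-\psi_u,\qquad U=e+|u|+|v|.
\end{gather*}
In $\{w>0\}$ we have $w\le U$, hence $U+1/w\le2U^2/w$. In this set, therefore,
\[
h^+\le L|\nabla w|_Q+Lw\log\frac{2U^2}w,\qquad\log\frac{2U^2}w\ge1,\qquad w^r\Big(\frac{2U^2}w\Big)^\lambda\le2U^q.
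\]
In particular $(w^+)^{r-1}h^+$ is $\nu$-integrable, so all the terms in Lemma \ref{kato} are finite. Since $Lw^{r-1}|\nabla w|_Q\le\lambda w^{r-2}|\nabla w|_Q^2+L^2w^r/(4\lambda)$, the function $m(t)=\int(w^+(t))^rd\mu_t$ satisfies
\[
m(t)\le C\int_{S_{s,t}\cap\{w>0\}}w^r\log\Big[\Big(\frac{2U^2}w\Big)^\lambda\Big]d\nu,\qquad C=C(L,q).
\]
Set $M(t)=2\int U(t)^qd\mu_t$, so that $M\ge1$ and $M\in L^1(s,\tau)$. When $m(\sigma)>0$ we apply Jensen's inequality with the probability measure $(w^+(\sigma))^r\mu_\sigma/m(\sigma)$. For every $\eps>0$ we get
\[
m(t)\le k(t):=\eps+C\int_s^tm\log(e+M/m)\,d\sigma,
\]
the integrand being $0$ where $m=0$. The map $\xi\mapsto\xi\log(e+M/\xi)$ is increasing. Hence, with $\ell=\log(e+1/k)$,
\[
k'\le Ck\log(e+M/k)\le Ck(\ell+\log M),\qquad\ell'\ge-\frac{k'}k\ge-C(\ell+\log M)
\]
almost everywhere. It follows that
\[
\ell(t)\ge e^{-C(t-s)}\log(e+1/\eps)-C\int_s^\tau\log M\,d\sigma.
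\]
As $\eps\to0$ we have $\ell(t)\to+\infty$, that is, $k(t)\to0$. So $m(t)=0$.
\end{proof}

\subsection{Smooth and bounded data}

The following result is obtained by a standard exhaustion with balls. Its proof is in the Appendix.

\begin{prop}\label{bdd}
Let Hypothesis \ref{hpsi} hold, and let $f\in C_b^2(\Rd)$, $\tau>s\in I$. There is $u\in\W(s,\tau)$ such that $\LL u=\psi_u$ a.e. and $u(s)=f$.
\end{prop}

We shall need an estimate for these solutions that does not depend on $f$.

\begin{lemm}\label{rough}
Let $u$ be as in Proposition \ref{bdd}, $W=\langle u\rangle$, and $1<r_0<q<2$. There are $C_1,c_1>0$, independent of $f$, such that for every $[a,b]\subset[s,\tau]$ and every $C^1$ function $r:[a,b]\to[r_0,q]$,
\begin{equation}\label{rough1}
\LL(W^r)\le(r'+C_1)W^r\log W-c_1W^{r-2}\big(|u\psi_u^0|+|\nabla u|_Q^2\big)\quad\text{a.e. in }S_{a,b}.
\end{equation}
Moreover $|\nabla u|_Q\in L^2(S_{s,\tau},\nu)$, and $u$ is the mild solution of \eqref{CP}.
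\end{lemm}

\begin{proof}
Since $r<2$, the second derivative of $\xi\mapsto\langle\xi\rangle^r$ is at least $r(r-1)\langle\xi\rangle^{r-2}$. By \eqref{chain} and Hypothesis \ref{hpsi}(ii),
\[
\LL(W^r)\le r'W^r\log W+rW^{r-2}\big(u\psi_u^0+LW|\nabla u|_Q-(r_0-1)|\nabla u|_Q^2\big).
\]
By \eqref{growth}, $u\psi^0_u=2(u\psi^0_u)^+-|u\psi^0_u|\le2C_0W^2\log W-|u\psi^0_u|$. Young's inequality and $\log W\ge1$ now give \eqref{rough1}, with $c_1=(r_0-1)/2$.

Take $r\equiv r_0$. As $W$ is bounded, $\LL(W^{r_0})$ is bounded from above, hence integrable by Lemma \ref{key}. So $|\nabla u|_Q$ belongs to $L^2(S_{s,\tau},\nu)$, and therefore so does $\psi_u$. Lemma \ref{key} with $z=u$ yields \eqref{mild}.
\end{proof}

\section{Existence, regularity and hypercontractivity}

We state the logarithmic Sobolev inequality in terms of the diffusion matrix, and only for compactly supported functions.

\begin{hyp}\label{hLSI}
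There is a continuous function $\rho:I\to[0,+\infty)$ such that
\begin{equation}\label{LSI}
\rho(t)\Ent_t(g^2)\le4\int|\nabla g|_Q^2\,d\mu_t,\qquad t\in I,\ g\in C_c^1(\Rd).
\end{equation}
\end{hyp}

This always holds with $\rho\equiv0$. Hypothesis 5.10 of \cite{AL} gives $\Ent_t(g^2)\le4K\int|\nabla g|^2d\mu_t$, which implies \eqref{LSI} with $\rho=\eta_0/K$. Sufficient conditions can be found in \cite{ALL}.

\begin{lemm}\label{ext}
Under Hypothesis \ref{hLSI}, for a.e. $t\in I$ inequality \eqref{LSI} holds for all bounded $g\in C^1(\Rd)$.
\end{lemm}

\begin{proof}
The functions $\chi_\eps=\beta(1-\eps\varphi)\in C_c^2(\Rd)$ are nonnegative and increase to $1$ as $\eps\downarrow0$. As in \eqref{trunc}, $\LL\chi_\eps\le\eps a_0$, whence $\LL(\chi_\eps^2)\le2\eps a_0-2|\nabla\chi_\eps|_Q^2$. For $[a,b]\subset I$, formula \eqref{id} gives
\[
2\int_{S_{a,b}}|\nabla\chi_\eps|_Q^2\,d\nu\le2\eps a_0(b-a)+\int\chi_\eps^2\,d\mu_a-\int\chi_\eps^2\,d\mu_b\longrightarrow0.
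\]
So there is a sequence $\eps_k\to0$ such that $\int|\nabla\chi_{\eps_k}|_Q^2d\mu_t\to0$ for a.e. $t\in(a,b)$. For such $t$, apply \eqref{LSI} to $g\chi_{\eps_k}$ and let $k\to\infty$.
\end{proof}

The general form of condition \eqref{conc} is the following.

\begin{hyp}\label{hPsi}
There are continuous functions $\kappa:I\to\R$, $\theta:I\to[0,+\infty)$ and $\Psi:I\times[0,+\infty)\to\R$ such that, for every $t\in I$,
\begin{enumerate}[\rm(i)]
\item $\xi\psi(t,x,\xi,\zeta)\le|\xi|\Psi(t,|\xi|)+\theta(t)|\zeta|_Q^2$ for all $x,\xi,\zeta$;
\item $H(t,y):=\Psi(t,y)-\kappa(t)y\log y$ is concave in $y$, and $H(t,0)\ge0$.
\end{enumerate}
\end{hyp}

Given $s\in I$, $p_0>1+\theta(s)$ and $y_0>0$, we define $p$ and $y$ by
\begin{align}
p'&=\rho(t)\big(p-1-\theta(t)\big)-\kappa(t)p, & p(s)&=p_0,\label{odep}\\
y'&=\Psi(t,y), & y(s)&=y_0,\label{odey}
\end{align}
and we set
\begin{equation}\label{T}
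T=\inf\{t>s:\ p(t)=1+\theta(t)\},\qquad\inf\emptyset=+\infty.
\end{equation}
By (ii), $\Psi$ is Lipschitz continuous in $y$ on compact subsets of $I\times(0,+\infty)$. Also, $H(t,y)\ge yH(t,1)$ for $y\le1$, and $H(t,y)\le yH(t,1)$ for $y\ge1$. Thus $\log y$ cannot blow up in finite time, and \eqref{odey} has a unique positive solution in $[s,+\infty)$.

\begin{thm}\label{main}
Let Hypotheses \ref{base}, \ref{hpsi}, \ref{hLSI} and \ref{hPsi} hold, and let $s\in I$, $p_0>1+\theta(s)$. For every $f\in L^{p_0}(\mu_s)$, problem \eqref{CP} has a unique mild solution $u_f$ in $[s,T)$. If $y_0>0$ and $\|f\|_{p_0,s}\le y_0$, then
\begin{equation}\label{est}
\|u_f(t)\|_{p(t),t}\le y(t),\qquad s\le t<T.
\end{equation}
Moreover $u_f\in W^{1,2}_{m,\rm loc}(S_{s,T})$ for all finite $m$, and the differential equation holds a.e. If $\psi$ is locally H\"older continuous, then $u_f\in C^{1,2}(S_{s,T})$.
\end{thm}

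\begin{proof}
Uniqueness follows from Proposition \ref{comp}, so it is enough to work in $[s,\tau]$ with $\tau<T$ fixed. We first prove \eqref{est} for smooth data. Then we obtain local compactness of a sequence of approximate solutions, and finally we pass to the limit in \eqref{mild}.

\smallskip
{\em Step 1.} Let $f\in C_c^\infty(\Rd)$, and let $u\in\W(s,\tau)$ be given by Proposition \ref{bdd}. For $0<\eps\le1$ set $v=(u^2+\eps^2)^{1/2}$. By \eqref{chain},
\[
\LL(v^p)=p'v^p\log v+pv^{p-2}u\psi_u-pv^{p-4}\big((p-1)u^2+\eps^2\big)|\nabla u|_Q^2.
\]
We use Hypothesis \ref{hPsi}(i) and the identity $p^2v^{p-4}u^2|\nabla u|_Q^2=4|\nabla v^{p/2}|_Q^2$, and we find
\begin{equation}\label{Lvp}
\LL(v^p)\le p'v^p\log v+pv^{p-2}|u|\Psi(t,|u|)-\frac{4(p-1-\theta)}p|\nabla v^{p/2}|_Q^2+R_\eps,
\end{equation}
where $R_\eps=p(\theta-1)^+\eps^2v^{p-4}|\nabla u|_Q^2$. At the times when $\theta>1$ we have $p>2$. At those times $\eps^2v^{p-4}\le v^{p-2}$ is uniformly bounded, and $\eps^2v^{p-4}\to0$ pointwise as $\eps\to0$. Since $|\nabla u|_Q\in L^2(S_{s,\tau},\nu)$ by Lemma \ref{rough}, $R_\eps\to0$ in $L^1(S_{s,\tau},\nu)$. The first two terms on the right of \eqref{Lvp} are bounded uniformly in $\eps$, and the third one is nonpositive.

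We may therefore apply Lemma \ref{key} to $v^p$ in any $[t_1,t_2]\subset[s,\tau]$. We estimate the third term by Lemma \ref{ext} with $g=v^{p/2}$, and we let $\eps\to0$. Setting
\[
N(t)=\|u(t)\|_{p(t),t},\qquad F=N^p,\qquad E(t)=\Ent_t(|u(t)|^{p(t)}),
\]
we obtain $F(t_2)-F(t_1)\le\int_{t_1}^{t_2}\Phi\,dt$, where
\begin{equation}\label{Phi}
\Phi=p'\int|u|^p\log|u|\,d\mu_t+p\int|u|^{p-1}\Psi(t,|u|)\,d\mu_t-\frac{\rho(p-1-\theta)}pE.
\end{equation}
Both $F$ and $\Phi$ are continuous. Hence the upper right Dini derivative of $F$ satisfies $D^+F\le\Phi$ in $[s,\tau)$.

Fix $t$ such that $N=N(t)>0$. The concave function $H(t,\cdot)$ has a supporting line at $N$: there are $A,B\in\R$ with $H(t,\xi)\le A+B\xi$ for $\xi\ge0$, and equality at $\xi=N$. Since $A\ge H(t,0)\ge0$, H\"older's inequality gives
\[
\int|u|^{p-1}H(t,|u|)\,d\mu_t\le AN^{p-1}+BN^p=N^{p-1}H(t,N).
\]
Moreover $\int|u|^p\log|u|\,d\mu_t=E/p+F\log N$. Inserting both relations in \eqref{Phi}, we get
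\[
\Phi\le\frac{p'+\kappa p-\rho(p-1-\theta)}p\,E+p'F\log N+pN^{p-1}\Psi(t,N).
\]
The coefficient of $E$ vanishes by \eqref{odep}. Thus, wherever $N>0$,
\[
D^+N=\frac N{pF}\big(D^+F-p'F\log N\big)\le\Psi(t,N).
\]
Suppose that $N(t_2)>y(t_2)$ for some $t_2$, and let $t_1$ be the last time before $t_2$ at which $N=y$. In $[t_1,t_2]$ both functions range in a compact subset of $(0,+\infty)$. So $D^+(N-y)\le C(N-y)$ in $[t_1,t_2)$ for some $C$, and $e^{-Ct}(N-y)$ is nonincreasing there. This is a contradiction, and \eqref{est} is proved for smooth data.

\smallskip
{\em Step 2.} Let $\|f\|_{p_0,s}\le y_0$. Choose $f_n\in C_c^\infty(\Rd)$ converging to $f$ in $L^{p_0}(\mu_s)$, with $\|f_n\|_{p_0,s}\le y_0$. Let $u_n$ be the corresponding solutions, and $W_n=\langle u_n\rangle$. Fix $1<r_0<q<2$ with $q\le\min_{[s,\tau]}p$. By Step 1 there is a constant $M$ such that
\begin{equation}\label{Lq}
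\int W_n(t)^q\,d\mu_t\le M,\qquad s\le t\le\tau,\ n\ge1.
\end{equation}

Let $\sigma\in[s,\tau)$, $\delta=(q-r_0)/C_1$ and $r(t)=q-C_1(t-\sigma)$. By \eqref{rough1}, $\LL(W_n^r)\le0$ for $\sigma<t<\min\{\sigma+\delta,\tau\}$. The last assertion of Lemma \ref{key} gives
\[
|u_n(t)|\le W_n(t)^{r(t)}\le Z_n(t):=G(t,\sigma)\big(W_n(\sigma)^q\big),\qquad\sigma\le t\le\min\{\sigma+\delta,\tau\}.
\]
Each $Z_n$ is a positive solution of $\LL Z=0$ in $S_{\sigma,+\infty}$. Let $\sigma<\sigma'\le\tau$ and $R>0$. By the parabolic Harnack inequality \cite{KS}, \eqref{inv} and \eqref{Lq},
\[
\sup_{[\sigma',\tau]\times B_R}Z_n\le C\inf_{B_R}Z_n(\tau+1)\le\frac{CM}{\mu_{\tau+1}(B_R)},
\]
with $C$ independent of $n$. As $\sigma$ is arbitrary, $(u_n)$ is bounded on compact subsets of $(s,\tau]\times\Rd$.

By Hypothesis \ref{hpsi}(i),(ii), we can write $\LL u_n-\langle e_n,\nabla u_n\rangle=\psi^0_{u_n}$, where the measurable vector fields $e_n$ and the right hand sides are bounded on such compact sets, uniformly in $n$. The interior estimates \cite[Ch.~IV, Sect.~10]{LSU} show that $(u_n)$ is bounded in $W^{1,2}_m((\sigma,\tau)\times B_R)$ for all $\sigma>s$ and all finite $m$, $R$. Along a subsequence, $u_n$ converges weakly in these spaces to a function $u$. By compact embedding, $u_n\to u$ and $\nabla u_n\to\nabla u$ locally uniformly in $(s,\tau]\times\Rd$. Hence $\psi_{u_n}\to\psi_u$ pointwise and locally boundedly, and $\LL u=\psi_u$ a.e.

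We set $u(s)=f$. Estimate \eqref{est} for $u$ follows from Step 1 and Fatou's lemma. If $\psi$ is locally H\"older continuous, then so is $\psi_u$, and interior Schauder regularity gives $u\in C^{1,2}$.

\smallskip
{\em Step 3.} It remains to show that $u$ is a mild solution. We integrate \eqref{rough1} with $r\equiv r_0$ by means of Lemma \ref{key}. Since $r_0<q$, \eqref{Lq} yields
\begin{equation}\label{energy}
\int_{S_{s,\tau}}W_n^{r_0-2}\big(|u_n\psi^0_{u_n}|+|\nabla u_n|_Q^2\big)\,d\nu\le C,
\end{equation}
with $C$ independent of $n$. Distinguishing the cases $|\nabla u_n|_Q\le W_n$ and $|\nabla u_n|_Q>W_n$, we see that
\[
|\nabla u_n|_Q^{r_0}\le W_n^{r_0}+W_n^{r_0-2}|\nabla u_n|_Q^2.
\]
So $|\nabla u_n|_Q$ is bounded in $L^{r_0}(S_{s,\tau},\nu)$, and $|u|+|\nabla u|_Q$ belongs to this space by Fatou's lemma. Next, for $k\ge e$, \eqref{energy} implies
\[
\int_{\{|u_n|>k\}}|\psi^0_{u_n}|\,d\nu\le2Ck^{1-r_0},
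\]
while $\psi^0_{u_n}$ is bounded in $\{|u_n|\le k\}$ by a constant independent of $n$. Since $|\psi_{u_n}|\le|\psi^0_{u_n}|+L|\nabla u_n|_Q$, the sequence $(\psi_{u_n})$ is uniformly integrable. By Vitali's theorem it converges to $\psi_u$ in $L^1(S_{s,\tau},\nu)$. Estimate \eqref{L1} now allows us to let $n\to\infty$ in formula \eqref{mild} for $u_n$.
\end{proof}

\begin{rmk}\label{cases}
(a) For $\kappa=\theta=0$, $\Psi=\psi_0y$ and $\rho=\eta_0/K$ we have $T=+\infty$, and \eqref{est} is \eqref{ALest}. Thus \cite[Thm.~5.11]{AL} holds without its differentiability and growth assumptions on the coefficients, and with Hypothesis \ref{hpsi} in place of Lipschitz continuity. Taking $\rho=0$ we get the same improvement of \cite[Thm.~5.9]{AL}.

(b) Condition \eqref{AALcond} implies Hypothesis \ref{hPsi} with $\kappa=0$, any constant $\theta>0$ and $\Psi=\xi_0+(\xi_1+\xi_2^2/(4\eta_0\theta))y$. For constant $\rho$, every $p_0>1$ and $\theta<p_0-1$, we obtain $T=+\infty$ and $p(t)=1+\theta+(p_0-1-\theta)e^{\rho(t-s)}$.

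(c) By \eqref{growth} and Young's inequality, Hypothesis \ref{hpsi} implies Hypothesis \ref{hPsi} with any constant $\theta>0$ and $\Psi=\kappa(t)y\log y+C(t)(1+y)$, for suitable continuous $\kappa,C\ge0$. Taking $\rho=0$, we see that Hypotheses \ref{base} and \ref{hpsi} alone give a local solution for all $f\in L^{p_0}(\mu_s)$, $p_0>1$.

(d) If $\psi=\psi(t,\xi)$ agrees with $\Psi$ for $\xi\ge0$, then $y(t)$ is the solution with constant datum $y_0$. Hence $\max\{\|u_f(t)\|_{p(t),t}:\|f\|_{p_0,s}\le y_0\}=y(t)$.
\end{rmk}

We now prove that the concavity assumption and the logarithmic Sobolev inequality are necessary. Statement (ii) below is a nonlinear and nonautonomous version of the converse theorem of \cite{Gr}.

\begin{thm}\label{converse}
Let $\psi=\psi(t,\xi)$ be continuous, odd in $\xi$, and satisfy Hypothesis \ref{hpsi}. Let $\rho\ge0$ and $\kappa$ be continuous in $I$, and let $p$ solve \eqref{odep} with $\theta=0$. Assume that for all $s\in I$, $p_0>1$, and all smooth positive $f$ that are constant outside a compact set,
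\begin{equation}\label{E}
\|u_f(t)\|_{p(t),t}\le y(t)\quad\text{in a right neighborhood of }s,
\end{equation}
where $y'=\psi(t,y)$ and $y(s)=\|f\|_{p_0,s}$. Then:
\begin{enumerate}[\rm(i)]
\item $H(t,\xi)=\psi(t,\xi)-\kappa(t)\xi\log\xi$ is concave in $\xi>0$, for every $t\in I$;
\item if $\psi(t,\xi)=\xi(\psi_0+\kappa(t)\log|\xi|)$, then \eqref{LSI} holds.
\end{enumerate}
In particular, under Hypothesis \ref{hLSI}, property \eqref{E} is equivalent to the concavity of $H$.
\end{thm}

\begin{proof}
Let $u=u_f$, which belongs to $\W(s,s+1)$ by Proposition \ref{bdd} and Lemma \ref{rough}. Set $h=pf^{p-1}$ and $z=f^p+h(u-f)$. By convexity $z\le|u|^p$, with equality at $t=s$. Moreover $z\in\W(s,s+1)$, and
\begin{align*}
\LL z={}&p'f^p\log f-p(p-1)f^{p-2}|\nabla f|_Q^2+h\psi(t,u)\\
&+(u-f)\LL h-2\langle Q\nabla h,\nabla(u-f)\rangle.
\end{align*}
This function is continuous, and it is bounded because $\nabla f$ has compact support. Its last two terms vanish at $t=s$. By Lemma \ref{key}, $t\mapsto\int z(t)\,d\mu_t$ is of class $C^1$, with derivative $\int\LL z(t)\,d\mu_t$. By \eqref{E} it does not exceed $y(t)^{p(t)}$ near $s$, and the two functions agree at $s$. Comparing their right derivatives, with $p=p_0$ and $N=\|f\|_{p,s}$, we get
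\[
\int\LL z(s)\,d\mu_s\le p'(s)N^p\log N+pN^{p-1}\psi(s,N).
\]
Since $p'+\kappa p=\rho(p-1)$, this can be rewritten as
\begin{multline}\label{inf}
\int f^{p-1}H(s,f)\,d\mu_s-N^{p-1}H(s,N)\\
\le\frac{p-1}{p^2}\Big(4\int|\nabla f^{p/2}|_Q^2\,d\mu_s-\rho(s)\Ent_s(f^p)\Big).
\end{multline}

Letting $p\downarrow1$ we obtain $\int H(s,f)\,d\mu_s\le H(s,\int f\,d\mu_s)$. By bounded convergence this extends to functions equal to a positive constant in $B_R$ and to another positive constant outside $B_R$. As $\mu_s(B_R)$ takes every value in $(0,1)$, (i) follows.

In case (ii) the left hand side of \eqref{inf} is zero. Take $p=2$ and $f=(g^2+\eps)^{1/2}$ with $g\in C_c^\infty(\Rd)$, so that $|\nabla f|_Q\le|\nabla g|_Q$. Letting $\eps\to0$ gives \eqref{LSI} for $g$, and mollification extends it to $C_c^1(\Rd)$.

The last assertion follows from (i) and from Theorem \ref{main} with $\Psi=\psi$.
\end{proof}

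\section{Stability of the null solution and optimality}\label{s:stab}

In this section $\rho$, $\kappa$ and $\theta$ are constant. We first show that dissipativity near $\xi=0$ is enough for stability, although data that are small in $L^p$ may be unbounded.

\begin{thm}\label{stab}
Let Hypotheses \ref{base}, \ref{hpsi} and \ref{hLSI} hold. Assume that there are $\kappa\in(0,\rho)$, $\xi_*\in(0,1]$ and $\omega,C,\theta\ge0$ such that, for all $t,x,\zeta$,
\begin{equation}\label{hstab}
\xi\psi(t,x,\xi,\zeta)-\theta|\zeta|_Q^2\le
\begin{cases}
-\omega\xi^2, & |\xi|\le\xi_*,\\
\xi^2(C+\kappa\log^+|\xi|), & |\xi|>\xi_*.
\end{cases}
\end{equation}
Set
\[
p_*=\frac{\rho(1+\theta)}{\rho-\kappa},\qquad R=\xi_*e^{-1-(C+\omega)/\kappa}.
\]
If $s\in I$, $p_0\ge p_*$ and $\|f\|_{p_0,s}\le R$, then $u_f$ exists in $[s,+\infty)$ and
\[
\|u_f(t)\|_{p(t),t}\le e^{-\omega(t-s)}\|f\|_{p_0,s},\qquad p(t)=p_*+(p_0-p_*)e^{(\rho-\kappa)(t-s)}\ge p_0.
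\]
\end{thm}

\begin{proof}
Define
\[
\Psi(y)=-\omega y+\kappa\int_0^y\log^+(\sigma/R)\,d\sigma.
\]
The derivative of $\Psi(y)-\kappa y\log y$ is $-\omega-\kappa-\kappa\log\min\{y,R\}$, which is nonincreasing. We have $\Psi(y)\ge-\omega y$ for all $y\ge0$, and for $y>\xi_*$
\[
\frac{\Psi(y)}y\ge-\omega+\kappa\Big(\log\frac yR-1\Big)=C+\kappa\log\frac y{\xi_*}\ge C+\kappa\log^+y.
\]
So Hypothesis \ref{hPsi} holds. Equation \eqref{odep} reads $p'=(\rho-\kappa)(p-p_*)$, and $p_*>1+\theta$; hence $T=+\infty$. Finally $\Psi(y)=-\omega y$ in $[0,R]$, so $y(t)=y_0e^{-\omega(t-s)}$ if $y_0\le R$. Apply Theorem \ref{main} with $y_0=\|f\|_{p_0,s}$, or with $y_0\downarrow0$ if $f=0$.
\end{proof}

\begin{rmk}
(a) Let $\rho>0$. Suppose that $\psi=\psi(t,\xi)$ satisfies Hypothesis \ref{hpsi}, that $\xi\psi\le C\xi^2$, and that $\limsup_{\xi\to0}\sup_{t\in I}\psi(t,\xi)/\xi\le-\omega_0<0$. Then \eqref{hstab} holds with $\theta=0$, any $\omega\in[0,\omega_0)$ and any $\kappa>0$. So the null solution is exponentially stable in $L^p(\mu_t)$ for every $p>1$, however large $C$ is. Estimate \eqref{ALest} gives only the bound $e^{C(t-s)}\|f\|_{p,s}$ in this case.

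(b) Theorem \ref{main} can also give the exact radius of attraction. Let $\psi(\xi)=\xi(1-\xi)(\xi-a)$ with $0<a<1$. Hypothesis \ref{hPsi} holds with $\Psi=\psi$, $\theta=0$ and $\kappa=\max_{y>0}y\psi''(y)=(1+a)^2/6$. If $\kappa<\rho$ and $p\ge\rho/(\rho-\kappa)$, then $\|u_f(t)\|_{p,t}\to0$ whenever $\|f\|_{p,s}<a$. No larger ball is attracted, because the constant $a$ is a stationary solution.
\end{rmk}

We conclude by testing our results on the Ornstein--Uhlenbeck operator $\A=\Delta-\langle x,\nabla\rangle$, with $I=\R$ and $s=0$. We take $\mu_t=\gamma$, the standard Gaussian measure, for which \eqref{LSI} holds with $\rho=2$ (\cite{Gr}). Here $G(t,s)=P_{t-s}$, where
\begin{equation}\label{mehler}
P_tf(x)=\int f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,x'\big)\,\gamma(dx').
\end{equation}
The next proof uses explicit solutions of Gaussian type, a known feature of logarithmic nonlinearities (see \cite{AC}).

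\begin{prop}\label{OU1}
Let $\psi=\psi(\xi)$ satisfy Hypothesis \ref{hpsi}, and let $\psi(\xi)\ge\xi(\psi_0+\kappa\log\xi)$ for $\xi>0$, with $\psi_0,\kappa\in\R$. Let $p_0>1$, and define $p$ and $T$ by \eqref{odep} and \eqref{T} with $\rho=2$, $\theta=0$.
\begin{enumerate}[\rm(i)]
\item If $0<\tau<T$ and $r>p(\tau)$, there are arbitrarily small $f\in L^{p_0}(\gamma)$ for which no mild solution in $[0,\tau]$ satisfies $u(\tau)\in L^r(\gamma)$.
\item If $T<\tau<+\infty$, there are arbitrarily small $f\in L^{p_0}(\gamma)$ for which there is no mild solution in $[0,\tau]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q'=2(q-1)-\kappa q$ with $q(0)>p_0$, so that $q>p$ at all times. While $q>0$, let $c'=\psi_0+\kappa c+1/q$. Direct substitution shows that
\[
U(t,x)=\exp\Big(\frac{x_1^2}{2q(t)}+c(t)\Big)
\]
solves $\LL U=U(\psi_0+\kappa\log U)$. Also, $U(t)\in L^r(\gamma)$ if and only if $r<q(t)$. Thus $f=U(0)$ belongs to $L^{p_0}(\gamma)$, and its norm tends to $0$ as $c(0)\to-\infty$.

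In any interval $[0,\tau']$ where $q>1$, the function $U$ and its derivatives up to order two are bounded by $Ce^{x_1^2/(2q_1)}$ for some $q_1>1$. The variance in \eqref{mehler} is less than $1$. So we may differentiate $\sigma\mapsto P_{t-\sigma}U(\sigma)(x)$ under the integral sign and integrate by parts, and the derivative is $P_{t-\sigma}(\LL U(\sigma))(x)$. Hence $U$ is a mild solution of its equation in $[0,\tau']$. By Proposition \ref{comp}, any mild solution $u$ of \eqref{CP} with datum $f$ satisfies $u\ge U$ as long as $q>1$.

In case (i), choose $q(0)$ so close to $p_0$ that $q(\tau)<r$. Then $u(\tau)\notin L^r(\gamma)$.

In case (ii), $p$ is strictly decreasing and $p(\tau)<1$. If $q(0)$ is close to $p_0$, then $q$ reaches the value $1$ at a time $\tau_1<\tau$. As $t\uparrow\tau_1$,
\[
\|U(t)\|_{L^1(\gamma)}=e^{c(t)}(1-1/q(t))^{-1/2}\longrightarrow+\infty.
\]
But a mild solution in $[0,\tau]$ is bounded in $L^1(\gamma)$, by \eqref{L1}.
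\end{proof}

For $\psi=\xi(\psi_0+\kappa\log|\xi|)$, this proves that $p(t)$ and $T$ in Theorem \ref{main} are optimal. The exponent $p_*$ is optimal too. Indeed, let $0<\kappa<2$ and
\[
\psi(\xi)=\xi\big(\kappa\log(1+|\xi|)-1\big).
\]
By Theorem \ref{stab}, the null solution is exponentially stable in $L^{p_0}(\gamma)$ for $p_0\ge2/(2-\kappa)$. For $1<p_0<2/(2-\kappa)$ we have $T<+\infty$, and by Proposition \ref{OU1}(ii) there are arbitrarily small data without a global solution.

Last, we show that faster growth than $\xi\log\xi$ cannot be allowed. The use of Jensen's inequality below is classical in blow-up theory.

\begin{prop}\label{OU2}
Let $\psi:\R\to[0,+\infty)$ be convex and vanish in $(-\infty,0]$. If $\psi(\xi)=O(\xi\log\xi)$ as $\xi\to+\infty$, then \eqref{CP} has a local mild solution for every $f\in L^p(\gamma)$, $p>1$. Otherwise there is $f\in\bigcap_{p<\infty}L^p(\gamma)$ for which no mild solution exists in any interval $[0,\tau]$.
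\end{prop}

\begin{proof}
By convexity, the slopes of $\psi$ in $(-\infty,\xi]$ do not exceed $\psi(2\xi+1)/(\xi+1)$ for $\xi\ge0$. So in the first case Hypothesis \ref{hpsi} holds, and Remark \ref{cases}(c) applies.

In the second case, choose $\ell_j\ge j$ with $\psi(e^{\ell_j})\ge j^3\ell_je^{\ell_j}$. Since $\psi(\xi)/\xi$ is nondecreasing, $\psi(\xi)\ge j^3\ell_j\xi$ for $\xi\ge e^{\ell_j}$. Set
\[
a_j=j\sqrt{\ell_j},\qquad f=\sum_{j\ge1}2e^{\ell_j}\mathbf 1_{\{x_1>a_j\}}.
\]
There is $c>0$ such that $ce^{-a^2}\le\gamma(\{x_1>a\})\le e^{-a^2/2}$ for all $a\ge0$. Hence $\|f\|_{L^p(\gamma)}\le2\sum_je^{\ell_j(1-j^2/(2p))}$ is finite for every finite $p$.

Suppose that $u$ is a mild solution in $[0,\tau]$. Changing each $u(t)$ on a null set, we may assume that \eqref{mild} holds everywhere, with values in $[0,+\infty]$. Fix $x$ such that $x_1>e^\tau a_j$ and $u(\tau,x)<+\infty$. The function
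\[
k(t):=P_{\tau-t}u(t)(x)=P_\tau f(x)+\int_0^tP_{\tau-\sigma}\big(\psi(u(\sigma))\big)(x)\,d\sigma
\]
is nondecreasing and absolutely continuous in $[0,\tau]$, and $k(0)\ge e^{\ell_j}$ by \eqref{mehler}. Jensen's inequality gives $k'\ge\psi(k)\ge j^3\ell_jk$ a.e. Therefore $u(\tau,x)=k(\tau)\ge e^{\tau j^3\ell_j}$, and
\[
\|u(\tau)\|_{L^1(\gamma)}\ge c\exp\big(j^2\ell_j(\tau j-e^{2\tau})\big).
\]
The right hand side tends to $+\infty$ with $j$, which contradicts \eqref{L1}.
\end{proof}

\appendix
\section{Semilinear equations in balls}

Here we prove Proposition \ref{bdd}. For $n\ge2$ let $\Omega_n=(s,\tau)\times B_n$, and let $\vartheta_n\in C_c^\infty(B_n)$ satisfy $0\le\vartheta_n\le1$ and $\vartheta_n=1$ in $B_{n-1}$. The truncation $\psi_n=\max\{-n,\min\{\psi,n\}\}$ satisfies Hypothesis \ref{hpsi}(i),(ii) and \eqref{growth} in $J=[s,\tau]$, with the same constants as $\psi$.

Let $X$ be the Banach space of the functions that are continuous in $\overline\Omega_n$ together with their spatial gradient. For $v\in X$, let $\mathcal Tv$ be the solution $w$ of
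\[
\LL w=\psi_n(t,x,v,\nabla v)\ \text{in }\Omega_n,\qquad w(s)=\vartheta_nf,\qquad w=0\ \text{on }(s,\tau)\times\partial B_n.
\]
By \cite[Ch.~IV, Thm.~9.1]{LSU}, this linear problem is uniquely solvable in $W^{1,2}_m(\Omega_n)$ for every finite $m>d+2$, with continuous dependence on the right hand side in $L^m$. This space is compactly embedded in $X$. Since $|\psi_n|\le n$, the map $\mathcal T$ is continuous by dominated convergence, and its range is relatively compact. Schauder's theorem gives a fixed point $u_n$. By Hypothesis \ref{hpsi}(ii),
\begin{equation}\label{lin}
\LL u_n-\langle e_n,\nabla u_n\rangle=\psi_n(t,x,u_n,0)\quad\text{a.e. in }\Omega_n,
\end{equation}
where $e_n$ is a measurable vector field with $|e_n|\le L\|Q(t,x)\|^{1/2}$.

Let $Y'=C_0\langle Y\rangle\log\langle Y\rangle$, $Y(s)=\|f\|_\infty$; this solution is global. By \eqref{growth} and the boundedness of $u_n$, there is $K_n>0$ such that
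\[
\LL(u_n-Y)-\langle e_n,\nabla(u_n-Y)\rangle\le K_n(u_n-Y)\quad\text{a.e. in }\{u_n>Y\}.
\]
So $e^{-K_nt}(u_n-Y)$ is a subsolution of $\LL-\langle e_n,\nabla\rangle$ in the set where it is positive, and it is nonpositive on the parabolic boundary. The maximum principle for $W^{1,2}_{d+1}$ functions \cite[Ch.~VII]{Li} gives $u_n\le Y$. In the same way $u_n\ge-Y$.

The right hand side of \eqref{lin} is therefore bounded uniformly in $n$. The local estimates up to the initial time \cite[Ch.~IV, Sect.~10]{LSU} show that $(u_n)_{n>R+2}$ is bounded in $W^{1,2}_m((s,\tau)\times B_R)$ for all finite $m$ and $R$. A subsequence converges weakly in these spaces, and locally uniformly in $[s,\tau]\times\Rd$ together with the gradients. Its limit $u$ satisfies $|u|\le Y(\tau)$, $u(s)=f$ and $\LL u=\psi_u$ a.e. In particular $u\in\W(s,\tau)$. \qed

\end{document}
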